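\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\oo}{\mathcal O}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Local distinguishability of random orthogonal states]{Local distinguishability of random orthogonal states: the dividing line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $N$ random orthogonal pure states of $n$ parties with local dimension $d$, we show that finitely many rounds of local operations and classical communication distinguish them perfectly with positive probability if $N\le d/2$, and with probability zero if $N\ge d/2+\frac52\lceil\sqrt{nd}\,\rceil$. This answers a question of Cohen. For two parties the probability tends to one if $N\le cd/\log^3d$.
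\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Orthogonal quantum states can always be told apart by a suitable measurement. This may fail when the system is shared by distant parties, who are restricted to local operations and classical communication (LOCC) \cite{Bennett}. Most known distinguishable and indistinguishable sets are highly structured, and it is natural to ask what happens for a set with no structure at all.

Let $p(N,d,n)$ be the probability that $N$ uniformly random orthonormal vectors of $(\C^d)^{\otimes n}$ can be perfectly distinguished by LOCC. Walgate, Short, Hardy and Vedral \cite{WSHV} proved that any two orthogonal states are distinguishable, so $p(2,d,n)=1$. Cohen \cite{Cohen} proved that $p(N,d,n)=0$ for $N\ge d+1$. He left open whether $d+1$ is the true dividing line, and asked in particular whether the probability is nonzero for $N\le d$. The corresponding problem for unambiguous discrimination was solved by Walgate and Scott \cite{WS}. For perfect discrimination, the closest positive result we know is that of Lim \cite{Lim}: any $d^{1/4-o(1)}$ orthogonal maximally entangled states are distinguishable. Such sets, however, have measure zero.

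Here we show that for every fixed number of parties the dividing line lies at $d/2+O(\sqrt d)$. More precisely (Theorem~\ref{th:line}),
\[
p(N,d,n)>0\ \text{ if }N\le\frac d2,\qquad
p(N,d,n)=0\ \text{ if }N\ge\frac d2+\frac52\lceil\sqrt{nd}\,\rceil .
\]
Thus Cohen's bound has the right order, but it is asymptotically too large by a factor of two. For instance, $p(d,d,2)=0$ for all $d\ge60$. We also show that $p(N,d,2)\ge1-1/d$ when $N\le cd/\log^3d$ (Theorem~\ref{th:typical}), whereas one-way communication almost surely fails beyond order $\sqrt d$ (Remark~\ref{rem:oneway}).

Throughout, a protocol has a finite but arbitrary number of rounds. Our negative result does not cover protocols with infinitely many rounds. Nor do we decide the values of $N$ between the two bounds above, and in low dimensions the second bound does not improve on \cite{Cohen}.

Our protocols rest on writing a measurement operator as $B=\frac12(B+X)+\frac12(B-X)$, where the perturbation $X$ is invisible to the linear constraints of the problem. This is the usual test of non-extremality for positive operator valued measures; see e.g.\ \cite[Theorem~2]{CHPT}. We choose $X$ so that each half permits a different measurement by another party. That a preliminary measurement can help in this way is known from the examples of Nathanson \cite{Nathanson} and of Yamasaki and Murao \cite{YM}, and feedback is also used in \cite{Lim}. Our negative result is a parameter count, as in \cite{WS}, but it is carried out at a suitably chosen interior node of the protocol.

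Section~\ref{Basic} introduces protocols and the splitting step. The dividing line is located in Section~\ref{Line}. Section~\ref{Typical} treats the range in which distinguishability is typical.

\section{Basic definitions}\label{Basic}

Let $\hh=(\C^d)^{\otimes n}$ with $d,n\ge2$. We write $\hh=\C^d\otimes\kk$ when we single out the first party. Scalar products are linear in the second entry. The operator, Hilbert--Schmidt and trace norms are $\no{\cdot}$, $\no{\cdot}_2$ and $\no{\cdot}_1$.

\begin{definition}
A \emph{protocol} is a finite rooted tree whose nodes are nonzero positive product operators on $\hh$, with the following properties.
\begin{itemize}
\item[(1)] The root is $I$.
\item[(2)] At each node that is not a leaf one party \emph{moves}. If $A$ is the factor of this party and $B$ is the product of the other factors, the children of $A\otimes B$ are operators $A_\mu\otimes B$ with $\sum_\mu A_\mu=A$.
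\end{itemize}
A tuple $\psi=(\psi_1,\dots,\psi_N)$ of nonzero orthogonal vectors is \emph{distinguishable} if there is a protocol in which every leaf annihilates all but at most one of the $\psi_j$.
\end{definition}

This is the standard description of finite-round LOCC measurements. A node is the effect accumulated so far, and a move is implemented on the support of $A$ by the Kraus operators $A_\mu^{1/2}A^{-1/2}$. Allowing only finitely many outcomes in each round is no restriction \cite{CLMOW}.

For each shape of the tree the distinguishable tuples form a semialgebraic set. Hence the set of all distinguishable orthonormal $N$-tuples is measurable. Its measure with respect to the unitarily invariant probability measure is $p(N,d,n)$.

\begin{definition}
A selfadjoint operator $E$ on $\hh$ is \emph{neutral} for $\psi$ if $\ip{\psi_j}{E\psi_k}=0$ whenever $j\ne k$.
\end{definition}

The neutral operators form a real vector space. In a protocol that distinguishes $\psi$ the leaves are neutral, and therefore all nodes are.

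Conversely, a protocol can be completed once it reaches a neutral node $B\otimes xx^*$, where $x\in\kk$ is a product vector. Indeed, the vectors $(B^{1/2}\otimes x^*)\psi_j\in\C^d$ are then pairwise orthogonal, and the first party distinguishes them alone. We shall reach such nodes by repeating the following step.

\begin{lemma}\label{lem:split}
Let $P,Q_+,Q_-$ be product projections on $\kk$ that differ only in the factor of one party, with $0\ne Q_\pm\le P$ and $Q_\pm\ne P$. Suppose that $B\otimes P$ is neutral, that $B\pm X$ are positive definite, and that
\begin{equation}\label{eq:split}
X\otimes P,\qquad (B+X)\otimes Q_+,\qquad (B-X)\otimes Q_-
\end{equation}
are neutral. Then two moves lead from $B\otimes P$ to the four neutral nodes
\[
\tfrac12(B\pm X)\otimes Q_\pm,\qquad \tfrac12(B\pm X)\otimes(P-Q_\pm).
\]
\end{lemma}

\begin{proof}
The first party splits $B$ into $\frac12(B+X)$ and $\frac12(B-X)$. After the outcome $\pm$, the other party splits $P$ into $Q_\pm$ and $P-Q_\pm$. Neutrality follows by linearity.
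\end{proof}

Positive scalar factors play no role, and we omit the factors $\frac12$ from now on.

\section{The dividing line}\label{Line}

\begin{theorem}\label{th:line}
Let $d,n\ge2$.
\begin{itemize}
\item[(i)] If $N\le d/2$, the distinguishable orthonormal $N$-tuples contain a nonempty open set. In particular, $p(N,d,n)>0$.
\item[(ii)] If $N\ge\frac d2+\frac52\lceil\sqrt{nd}\,\rceil$, then $p(N,d,n)=0$.
\end{itemize}
\end{theorem}

We prove the two parts in turn.

\subsection{Below the line}

\begin{proof}[Proof of Theorem~\ref{th:line}(i)]
We first fix a finite tree of product subspaces $F=F_2\otimes\dots\otimes F_n$ of $\kk$, with root $\kk$. Write $P_F$ for the projection onto $F$. If $\dim F=1$, then $F$ is a leaf. Otherwise choose $i$ with $\dim F_i\ge2$ and orthonormal vectors $g,g'\in F_i$. Define $Q_+$ and $Q_-$ by replacing the $i$th factor of $P_F$ with the projection onto $g$ and onto $g+g'$, respectively. The four successors of $F$ are the ranges of $Q_\pm$ and $P_F-Q_\pm$.

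For a tuple $\psi$ and a non-leaf $F$, consider the real linear map
\[
L_F^\psi(X)=\bigl(\ip{\psi_j}{(X\otimes A)\psi_k}\bigr)_{j<k,\ A\in\{P_F,Q_+,Q_-\}}
\]
from the selfadjoint $d\times d$ matrices to $\C^{3N(N-1)/2}$. We construct an orthonormal tuple $\psi^0$ such that
\begin{itemize}
\item[(a)] $I\otimes A$ is neutral for every selfadjoint $A$ on $\kk$;
\item[(b)] every $L_F^{\psi^0}$ is surjective.
\end{itemize}

Since $2N\le d$, there are orthonormal vectors $f_{ja}\in\C^d$, where $1\le j\le N$ and $a=1,2$. Put
\[
\psi_j^0=f_{j1}\otimes\xi_{j1}+f_{j2}\otimes\xi_{j2},\qquad \xi_{ja}\in\kk .
\]
These vectors are orthogonal and satisfy (a). Moreover,
\[
\ip{\psi_j^0}{(X\otimes A)\psi_k^0}=\sum_{a,b=1}^2\ip{f_{ja}}{Xf_{kb}}\,C_{jk}(A)_{ab},
\qquad C_{jk}(A)_{ab}=\ip{\xi_{ja}}{A\xi_{kb}} .
\]
The entries $\ip{f_{ja}}{Xf_{kb}}$ with $j<k$ can be arbitrary complex numbers. Hence (b) holds if the three matrices $C_{jk}(P_F)$, $C_{jk}(Q_+)$, $C_{jk}(Q_-)$ are linearly independent for all $F$ and all $j<k$.

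For fixed $F,j,k$, dependence is a real algebraic condition on the $\xi$'s, and it does not hold identically. To see this, let $y$ be a unit product vector in the factors of $F$ other than $F_i$, and take $\xi_{j1}=\xi_{k1}=g\otimes y$ and $\xi_{j2}=\xi_{k2}=g'\otimes y$. The three matrices become
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
We can therefore choose the $\xi$'s outside these finitely many proper algebraic sets. Normalizing the vectors gives $\psi^0$.

For $\psi$ near $\psi^0$, each $L_F^\psi$ is surjective and has a right inverse depending continuously on $\psi$. Starting with $B_\kk=I$, define matrices along the tree as follows. Given $B_F$, use the right inverse to find $X_F$ such that the operators \eqref{eq:split} are neutral. Assign $B_F\pm X_F$ to the two successors with the sign $\pm$.

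These finitely many matrices depend continuously on $\psi$. By (a), at $\psi=\psi^0$ all $X_F$ vanish and all $B_F$ equal $I$. Hence all $B_F$ are positive definite for orthonormal $\psi$ in a neighbourhood of $\psi^0$. By Lemma~\ref{lem:split} we obtain a protocol whose branches end in neutral nodes $B_F\otimes P_F$ with $\dim F=1$. Thus $\psi$ is distinguishable.
\end{proof}

\subsection{Above the line}

We need three counting lemmas. Dimensions of linear subspaces are complex, while dimensions and codimensions of semialgebraic sets are real. We use the standard rules for the dimensions of semialgebraic images and fibres \cite{BCR}.

\begin{lemma}\label{lem:gram}
Let $V$ be a finite dimensional Hilbert space with $\dim V\ge N$, and let $c_{jk}\in\C$ be given for $j<k$. The set of $(w_1,\dots,w_N)\in V^N$ with $\ip{w_j}{w_k}=c_{jk}$ for all $j<k$ has codimension at least $N(N-1)$.
\end{lemma}

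\begin{proof}
Divide the set according to $J=\{k: w_k\notin\operatorname{span}(w_1,\dots,w_{k-1})\}$, and choose the vectors one after another. If $k$ is the $i$th element of $J$, then $w_k$ lies in an affine subspace of codimension $2(i-1)$. If $k\notin J$, then $w_k$ is determined by its scalar products with the earlier vectors, which gives codimension $2\dim V\ge2N$. The total is at least $\sum_{i=1}^N2(i-1)$.
\end{proof}

Let $\oo$ be the manifold of $N$-tuples of nonzero orthogonal vectors in $\hh$. It is the product of the orthonormal tuples with $(0,\infty)^N$, and its dimension is $2N\dim\hh-N(N-1)$. Distinguishability is unaffected by rescaling the vectors. So $p(N,d,n)=0$ as soon as the distinguishable tuples form a null set in $\oo$.

\begin{lemma}\label{lem:null}
Consider a semialgebraic family, with a parameter set of dimension at most $q$, of subspaces $L\subset\hh$ and sets $Z\subset L^N$. Suppose that always $\dim L^\perp\ge N$ and that $Z$ has codimension greater than $q$ in $L^N$. Then the tuples whose projection onto some $L$ of the family lies in the corresponding $Z$ form a null set in $\oo$.
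\end{lemma}

\begin{proof}
Fix the parameter. Once the components of $\psi_1,\dots,\psi_N$ in $L$ are given, orthogonality prescribes the mutual scalar products of their components in $L^\perp$. By Lemma~\ref{lem:gram}, the tuples in question form a set of dimension less than $\dim\oo-q$. The union over all parameters has dimension less than $\dim\oo$.
\end{proof}

By Cohen's theorem we may assume $N\le d$ in Theorem~\ref{th:line}(ii). For the next lemma and the proof that follows it, put
\begin{equation}\label{eq:Rm}
R=\lceil\sqrt{nd}\,\rceil,\qquad m=2N-d,\qquad\text{so that}\quad 5R\le m\le d .
\end{equation}
The lemma says that two generic families of $N$ vectors in $\C^d$ cannot both be made orthogonal by one positive form of large rank.

\begin{lemma}\label{lem:two}
Let $Z$ be the set of $d\times2N$ matrices $M=(U\ V)$, with blocks $U,V$ of size $d\times N$, for which there is $B\ge0$ of rank greater than $2R$ such that $U^*BU$ and $V^*BV$ are diagonal. Then $Z$ has codimension greater than $2nd$.
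\end{lemma}

\begin{proof}
We show that the codimension exceeds $2R^2$. The matrices of rank at most $d-R$ have codimension $2R(m+R)$, so we may restrict to $\rank M>d-R$. Then $\rank(B^{1/2}M)>R$. Hence the nonnegative diagonal matrices $\alpha=U^*BU$ and $\beta=V^*BV$ together have $\sigma>R$ nonzero entries.

Choose a $2N\times m$ matrix $K$ of rank $m$ with $MK=0$, and let $K_1,K_2$ be its upper and lower halves. From $UK_1=-VK_2$ we get
\begin{equation}\label{eq:K}
K_1^*\alpha K_1=K_2^*\beta K_2 .
\end{equation}
Let $\mathcal Y$ be the set of all $K$ of rank $m$ that satisfy \eqref{eq:K} for some nonnegative diagonal $\alpha,\beta$ with more than $R$ nonzero entries in total. Let $\gamma$ be its codimension.

To estimate $\gamma$, fix $\alpha$ and $\beta$, with $a$ and $b$ nonzero entries, $a+b=\sigma$. Let $W_1$ and $W_2$ consist of the corresponding rows of $\alpha^{1/2}K_1$ and $\beta^{1/2}K_2$. Equation \eqref{eq:K} reads $W_1^*W_1=W_2^*W_2$. The common rank $t$ of $W_1$ and $W_2$ satisfies $t\le m$ and $t\le\sigma/2$. The matrix $W_1$ depends on $2t(a+m-t)$ real parameters. The matrix $W_2$ is obtained from it by an isometry $\ran W_1\to\C^b$, which depends on $2bt-t^2$ parameters. So the codimension for fixed $\alpha,\beta,t$ is at least
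\[
2m\sigma-2t(a+m-t)-(2bt-t^2)=2(m-t)(\sigma-t)+t^2\ge(m-t)\sigma+t^2 .
\]
Letting the nonzero entries of $\alpha$ and $\beta$ vary lowers this by at most $\sigma$. If $t\le m/2$, what remains is at least $(m/2-1)\sigma>2R^2$. If $t>m/2$, what remains exceeds $25R^2/4-\sigma>2R^2$, since $\sigma\le2d\le R^2$. Thus $\gamma>2R^2$.

The pairs $(K,M)$ with $K\in\mathcal Y$ and $MK=0$ form a set of dimension at most $4Nm-\gamma+2d(2N-m)$. The set $\mathcal Y$ is invariant under right multiplication by invertible $m\times m$ matrices, so every nonempty fibre over $M$ has dimension at least $2m^2$. Since $2N=d+m$, the matrices $M$ that occur form a set of dimension at most $4Nd-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}(ii)]
Suppose that a protocol distinguishes $\psi$. By appending moves, we can split every leaf into product operators of rank one. The new leaves annihilate all vectors that the old ones did.

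Call a node \emph{large} if its rank exceeds $2R$ and at least two of its $n$ factors have rank at least two. The root is large and the leaves are not. Hence there is a large node none of whose children is large. Write it as $A\otimes B$, where $A$ belongs to the moving party, and write its children as $A_\mu\otimes B$. These children are neutral. We have $\rank A\ge2$ and $\rho:=\rank B\ge2$. We show that each of the following two cases occurs only on a null set.

\emph{Case 1: $\rho>2R$.} Every child has rank greater than $2R$, so it has only one factor of rank at least two. Hence all $A_\mu$ have rank one, and $B=B_0\otimes yy^*$. Here $B_0$ belongs to a single party and has rank $\rho$, and $y$ is a product vector of the remaining $n-2$ parties (absent if $n=2$).

Since $\rank A\ge2$, two of the $A_\mu$ are $x_1x_1^*$ and $x_2x_2^*$ with $x_1,x_2$ linearly independent. Let $U$ and $V$ be the matrices with columns
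\[
u_j=(x_1^*\otimes I\otimes y^*)\psi_j,\qquad v_j=(x_2^*\otimes I\otimes y^*)\psi_j .
\]
Neutrality says that $U^*B_0U$ and $V^*B_0V$ are diagonal. So $(U\ V)$ lies in the set $Z$ of Lemma~\ref{lem:two}. The pair $(u_j,v_j)$ gives linear coordinates for the projection of $\psi_j$ onto
\[
L=\operatorname{span}(x_1,x_2)\otimes\C^d\otimes y,
\]
and $\dim L^\perp\ge d^2-2d\ge N$. The vectors $x_1,x_2,y$ depend on at most $2nd$ real parameters. Lemmas~\ref{lem:two} and~\ref{lem:null} show that $\psi$ lies in a null set.

\emph{Case 2: $\rho\le2R$.} Every child has rank at most $2R$. Indeed, if it has only one factor of rank at least two, that factor belongs to $B$, and the child has rank $\rho$.

For a child $E$, the vectors $E^{1/2}\psi_j$ are pairwise orthogonal, so at most $2R$ of them are nonzero. Thus at least $N-2R$ of the $\psi_j$ are orthogonal to $\ran A_\mu\otimes\ran B$.

Put $r=\lfloor2R/\rho\rfloor+1$. Then $2\le r\le\rank A$ and $2R<r\rho\le4R$. The ranges of the $A_\mu$ span $\ran A$, so we can choose linearly independent vectors $x_1,\dots,x_r$, each in one of these ranges. Let
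\[
L=\operatorname{span}(x_1,\dots,x_r)\otimes\ran B .
\]
Then $\dim L^\perp\ge d^2-4R\ge N$, and $L$ is the direct sum of the spaces $x_l\otimes\ran B$. For each $l$, at least $N-2R$ of the $\psi_j$ are orthogonal to $x_l\otimes\ran B$. The projection of $\psi$ onto $L$ therefore lies in a finite union of linear subspaces of $L^N$, each of real codimension at least
\[
2r\rho(N-2R)\ge r\rho(d+R).
\]

Let $\rho_1,\dots,\rho_{n-1}$ be the ranks of the factors of $B$. Their product is $\rho$, so their sum is at most $\rho+n-2$. Consequently the vectors $x_l$ and the space $\ran B$ depend on at most $q=2d(r+\rho+n-2)$ real parameters. Now
\[
r\rho(d+R)-q=d(r-2)(\rho-2)+Rr\rho-2nd>2R^2-2nd\ge0 .
\]
There are finitely many choices of the ranks, so Lemma~\ref{lem:null} again places $\psi$ in a null set.
\end{proof}

\begin{remark}\label{rem:oneway}
Two-way communication is essential in Theorem~\ref{th:line}(i). Let $n=2$ and $N\le d$. Suppose that one party measures first and the other then identifies the state. After any outcome $A$ of the first measurement, the reduced states of the other party have orthogonal supports. Hence, for $0\ne x\in\ran A$, the vectors $(x^*\otimes I)\psi_j$ are pairwise orthogonal. By Lemmas~\ref{lem:gram} and~\ref{lem:null}, with $L=x\otimes\C^d$, this happens only on a null set once $N(N-1)>2d$.
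\end{remark}

\section{Typical sets of two parties}\label{Typical}

The open set of Theorem~\ref{th:line}(i) may have very small measure. We now show that, at the price of a logarithmic factor in $N$, nearly all tuples are distinguishable.

\begin{theorem}\label{th:typical}
There is a constant $c_*>0$ such that $p(N,d,2)\ge1-1/d$ whenever $1\le N\le c_*d/\log^3d$. The protocols use $O(\log d)$ rounds.
\end{theorem}

The proof again uses Lemma~\ref{lem:split}, but continuity has to be replaced by a bound on the perturbations.

\subsection{Preliminaries and notations}

Put $\Lambda=\log d$ and assume $1\le N\le c_*d/\Lambda^3$. The letters $c,C$ denote positive absolute constants, independent of $c_*$. We take $c_*$ as small as needed, which also forces $d$ to be large. An event is \emph{rare} if its probability is $O(d^{-10})$.

A \emph{Gaussian matrix} has independent circular complex Gaussian entries of variance $1/d$. We use the following standard facts. See \cite{Vershynin} for (G1)--(G3), and \cite[Theorem~4.1.1]{Tropp} for (G4).
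\begin{itemize}
\item[(G1)] If $f$ is a real function of a Gaussian matrix that is $\tau$-Lipschitz for $\no{\cdot}_2$, then $\operatorname{Var}f\le\tau^2/d$ and $\Pr(f\le\mathbb Ef-t)\le e^{-dt^2/\tau^2}$ for $t>0$.
\item[(G2)] If $\Gamma$ is Gaussian with at most $d$ rows and $W$ is fixed, then $\mathbb E\no{\Gamma W}\le C(\no W+\no W_2/\sqrt d)$.
\item[(G3)] If $\Gamma$ is Gaussian with $d$ rows and at most $cd$ columns, then $\no{\Gamma^*\Gamma-I}\le1/100$ except with probability $2e^{-cd}$.
\item[(G4)] For fixed $a\times b$ matrices $M_i$ and independent uniform signs $\epsilon_i$,
\[
\Pr\Bigl(\Bigl\|\sum_i\epsilon_iM_i\Bigr\|\ge t\Bigr)\le(a+b)\exp\Bigl(-\frac{t^2}{2\sum_i\no{M_i}^2}\Bigr).
\]
\end{itemize}

For a matrix $W$ with singular values $s_1\ge s_2\ge\dots$, let $h_j(W)=(\sum_{i>j}s_i^2)^{1/2}$. This is the Hilbert--Schmidt distance from $W$ to the matrices of rank at most $j$. It is therefore $1$-Lipschitz, and it does not increase when $W$ is multiplied by a contraction. We also have
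\begin{equation}\label{eq:h}
\no W_2-\sqrt j\,\no W\le h_j(W)\le\no W_1/\sqrt j .
\end{equation}

\begin{lemma}\label{lem:ball}
There is $c_0>0$ with the following property. Let $\Gamma$ be Gaussian with $\lfloor d/2\rfloor$ rows, let $W$ be fixed, and let $j,m$ be integers with $1\le j\le c_0\min(m,d)$. Then $h_j(\Gamma W)\ge\frac14h_m(W)$ except with probability $e^{-dm/16}$.
\end{lemma}

\begin{proof}
We may assume $\rank W>m$. Choose $\tau>0$ with $\sum_i\min(s_i,\tau)^2=m\tau^2$. Multiplying $W$ on the right by a contraction, we obtain $W'$ with singular values $\min(s_i,\tau)$. Since $s_{m+1}<\tau$, we have $\no{W'}_2=\tau\sqrt m\ge h_m(W)$. By \eqref{eq:h}, (G1) and (G2),
\[
\mathbb E\,h_j(\Gamma W')\ge\tau\sqrt m\Bigl(\frac1{\sqrt3}-\frac1{\sqrt{dm}}-C\sqrt{\frac jm}-C\sqrt{\frac jd}\Bigr)\ge\frac{\tau\sqrt m}2
\]
if $c_0$ is small. The function $\Gamma\mapsto h_j(\Gamma W')$ is $\tau$-Lipschitz and is at most $h_j(\Gamma W)$. Apply (G1) with $t=\tau\sqrt m/4$.
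\end{proof}

\subsection{Small perturbations}

Let $G_1,\dots,G_d$ be independent Gaussian $d\times N$ matrices. By (G3), outside a rare event $\no{G_x}\le2$ for all $x$.

\begin{proposition}\label{prop:lift}
Let $S\subset\{1,\dots,d\}$ have $\rho\ge\Lambda^3$ elements, and let $S_1,\dots,S_4$ be a partition of $S$ into parts whose sizes differ by at most one. Outside a rare event the following holds. For all selfadjoint $N\times N$ matrices $Y_1,\dots,Y_4$ there is a selfadjoint $X$ such that
\[
\sum_{x\in S_a}G_x^*XG_x=Y_a\quad(1\le a\le4),\qquad
\no X\le\frac C\rho\Bigl(\Lambda+\sqrt{\frac{\rho N}d}\Bigr)\max_a\no{Y_a}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma=(G_x)_{x\in S}$, a Gaussian $d\times\rho N$ matrix. For a selfadjoint block diagonal matrix $H=H_1\oplus\dots\oplus H_4$ of size $4N$, put $Z(H)=\bigoplus_a\bigoplus_{x\in S_a}H_a$. Each singular value of $H$ is repeated in $Z(H)$ between $\rho/5$ and $\rho$ times. By duality it suffices to prove that, for all such $H$,
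\begin{equation}\label{eq:dual}
\rho\no H_1\le C\bigl(\Lambda+\sqrt{\rho N/d}\bigr)\no{\Gamma Z(H)\Gamma^*}_1 .
\end{equation}

\emph{Step 1: choice of a scale.} For $1\le i\le4N$ put
\[
w(i)=\min\bigl\{i,\ (d/\rho)^{1/2}(4N)^{-1/4}i^{3/4}\bigr\}.
\]
Then $w(i)\le\min\{i,\sqrt{di/\rho}\}$ and $\sum_i1/w(i)\le C(\Lambda+\sqrt{\rho N/d})$.

Let $H\ne0$ have singular values $\sigma_1\ge\sigma_2\ge\dots$. Choose $s$ maximizing $w(s)\sigma_s$, and rescale $H$ so that $\sigma_s=1$. Then $\no H_1\le w(s)\sum_i1/w(i)$. Since $w(i)/i$ is nonincreasing and $w(i)/i^{3/4}$ is nondecreasing,
\begin{equation}\label{eq:class}
\sigma_s=1,\qquad\sigma_1\le s,\qquad\sigma_i\le(s/i)^{3/4}\quad(i\ge s).
\end{equation}
So \eqref{eq:dual} follows if, for all $s$ and all $H$ satisfying \eqref{eq:class},
\begin{equation}\label{eq:goal}
\no{\Gamma Z(H)\Gamma^*}_1\ge c\sqrt{\rho s\min(d,\rho s)} .
\end{equation}

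\emph{Step 2: an upper bound.} Let $\Gamma'$ and $\Gamma''$ be two disjoint sets of $\lfloor d/2\rfloor$ rows of $\Gamma$, with blocks $G'_x$ and $G''_x$. The matrix
\[
T(H)=\Gamma'Z(H)\Gamma''^*=\sum_a\sum_{x\in S_a}G'_xH_aG_x''^*
\]
is a submatrix of $\Gamma Z(H)\Gamma^*$. The linear map $T$ is a sum of $\rho$ independent, symmetrically distributed maps between Hilbert--Schmidt spaces. Outside a rare event each of them has norm at most $4$. Inserting random signs and using (G4), we get, outside a rare event,
\begin{equation}\label{eq:T}
\no{T(H)}_2\le C\sqrt{\rho\Lambda}\,\no H_2\qquad\text{for all }H .
\end{equation}

\emph{Step 3: a net.} Let $\eta\le1/20$ be a small absolute constant, and put $\ell=\lceil64\Lambda^2/\eta^4\rceil$. If $H$ satisfies \eqref{eq:class}, then
\[
\sum_{i>\ell s}\sigma_i^2\le\frac{2s}{\sqrt\ell}\le\frac{\eta^2s}{4\Lambda}.
\]
Discard these singular values. What remains is a sum of at most $\min(\ell s,4N)$ terms $\pm vv^*$, where $v$ lies in one of the four copies of $\C^N$ and $\no v\le\sqrt s$. Round each $v$ to within $d^{-2}$. This gives a deterministic set $\mathcal N_s$ of at most $\exp(C\Lambda^3Ns)$ block diagonal matrices, such that each $H$ satisfying \eqref{eq:class} has an $H'\in\mathcal N_s$ with
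\begin{equation}\label{eq:net}
\no{H-H'}_2\le\eta\sqrt{s/\Lambda}.
\end{equation}
Put $m=\lfloor\rho s/10\rfloor$. At least $\rho s/5$ singular values of $Z(H)$ are at least $1$. Hence
\[
h_m(Z(H'))\ge\sqrt{\rho s/10}-\eta\sqrt{\rho s}\ge\tfrac14\sqrt{\rho s}.
\]

\emph{Step 4: the lower bound.} Put $j_1=\lfloor c_0\min(m,d)\rfloor$ and $j=\lfloor c_0j_1\rfloor$. Both are at least $c\min(d,\rho s)$. For fixed $H'$, apply Lemma~\ref{lem:ball} first to $\Gamma''$ and then, conditionally on $\Gamma''$, to $\Gamma'$. Since $s\le4N\le d$, we obtain
\[
h_j(T(H'))\ge\tfrac1{16}h_m(Z(H'))
\]
except with probability $2e^{-cds}$. For small $c_*$ we have $|\mathcal N_s|\le e^{cds/2}$. So, outside a rare event, the last inequality holds for all $s$ and all $H'\in\mathcal N_s$.

Combining it with \eqref{eq:T} and \eqref{eq:net}, and fixing $\eta$ small enough, we find
\[
h_j(T(H))\ge\bigl(\tfrac1{64}-C\eta\bigr)\sqrt{\rho s}\ge\tfrac1{128}\sqrt{\rho s}.
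\]
Finally, $\no{\Gamma Z(H)\Gamma^*}_1\ge\no{T(H)}_1\ge\sqrt j\,h_j(T(H))$ by \eqref{eq:h}. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Construction of the protocol}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
Let $(e_x)$ be the standard basis of the second party, and define $G:\C^N\to\hh$ by $Gu=\sum_xG_xu\otimes e_x$. The columns of $G(G^*G)^{-1/2}$ form a uniformly random orthonormal tuple $\psi$. Every selfadjoint $E$ with $G^*EG=0$ is neutral for $\psi$. If $P_S$ is the projection onto the coordinates in $S$, then
\[
G^*(B\otimes P_S)G=\sum_{x\in S}G_x^*BG_x .
\]

\emph{The tree.} Let $\kappa\ge1$ be a large constant, to be chosen before $c_*$. We construct a random tree of subsets, with root $\{1,\dots,d\}$. A set $S$ with $\rho=|S|<\kappa\Lambda^3$ is a leaf. Any other set is partitioned uniformly at random into $S_1,\dots,S_4$, of prescribed sizes differing by at most one. Put
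\[
T_+=S_1\cup S_2,\qquad T_-=S_1\cup S_3 .
\]
The successors of $S$ are $T_\pm$ and $S\setminus T_\pm$. Each partition uses fresh randomness, independent of $G$.

The sizes of the successors differ from $\rho/2$ by at most one, so they are at most $2\rho/3$. Hence the tree has depth at most $\frac52\Lambda$ and has $O(d^4)$ nodes. We shall exclude a bounded number of rare events at each node. Their total probability is less than $1/d$.

\emph{The splitting steps.} Assign $B=I$ to the root. Suppose that $B$ has been assigned to a non-leaf $S$. Put $\theta_\pm=|T_\pm|/\rho$ and
\[
v_\pm=G^*\bigl(B\otimes(P_{T_\pm}-\theta_\pm P_S)\bigr)G .
\]
Consider the equations of Proposition~\ref{prop:lift} with
\begin{equation}\label{eq:Y}
(Y_1,Y_2,Y_3,Y_4)=(0,\,-v_+,\,v_-,\,v_+-v_-).
\end{equation}
Among their selfadjoint solutions satisfying
\begin{equation}\label{eq:eps}
\no X\le C_1\Bigl(\frac{\Lambda^{3/2}}{\sqrt\rho}+\sqrt{\frac{\Lambda N}d}\Bigr),
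\end{equation}
let $X$ be the one of least Hilbert--Schmidt norm, and put $X=0$ if there is none. The absolute constant $C_1$ is specified below. Assign $B\pm X$ to $T_\pm$ and $S\setminus T_\pm$.

Along any branch, the bounds \eqref{eq:eps} add up to at most $CC_1(\kappa^{-1/2}+c_*^{1/2})$. Taking $\kappa$ large and then $c_*$ small, we therefore have
\[
\no{B-I}\le1/100
\]
at every node.

We claim that, outside a rare event, a solution satisfying \eqref{eq:eps} exists. Condition on $G$ and on the partitions of the ancestors of $S$. This fixes $S$ and $B$, and we may assume that the matrices $E_x=G_x^*BG_x$ have norm at most $8$.

The set $T_+$ is a uniformly random subset of $S$ of a given size. It can be generated by choosing $\min(|T_+|,\rho-|T_+|)$ disjoint pairs at random, selecting one element of each pair by a fair coin, and adding the unpaired elements if $|T_+|>\rho/2$. There are at most two unpaired elements, and $|\theta_+-\frac12|\le1/\rho$. Hence, up to a term of bounded norm, $v_+$ is a sum of matrices $\frac12(E_x-E_{x'})$ over the pairs, with independent signs. The same argument applies to $v_-$. By (G4), outside a rare event,
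\[
\no{v_\pm}\le C\sqrt{\rho\Lambda}.
\]
Since the tree is independent of $G$, Proposition~\ref{prop:lift} applies at $S$. It holds for all right-hand sides at once, so it gives the claim with an absolute constant $C_1$, independent of $\kappa$ and $c_*$.

By \eqref{eq:Y}, the map $E\mapsto G^*EG$ annihilates
\[
X\otimes P_S\qquad\text{and}\qquad(B\pm X)\otimes(P_{T_\pm}-\theta_\pm P_S).
\]
So if $B\otimes P_S$ is neutral, Lemma~\ref{lem:split} applies with $Q_\pm=P_{T_\pm}$. By induction, every branch reaches a neutral node $B\otimes P_S$ with $\rho=|S|<\kappa\Lambda^3$.

\emph{The last step.} At such a node, the matrix $\Gamma=(G_x)_{x\in S}$ has at most $\kappa c_*d$ columns. By (G3), outside a rare event $\no{\Gamma^*\Gamma-I}\le1/100$. The operator $D=\Gamma^*B\Gamma$ on $\C^S\otimes\C^N$ then satisfies $\no{D-I}\le3/100$.

Let $\mathcal E_+$ and $\mathcal E_-$ be the maps that delete the off-diagonal blocks with respect to the standard basis and the Fourier basis of $\C^S$. They are unital contractions. As the two bases are mutually unbiased,
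\[
\mathcal E_+\mathcal E_-D=\mathcal E_-\mathcal E_+D=I\otimes\rho^{-1}G^*(B\otimes P_S)G .
\]
Put
\[
Y=\mathcal E_-D-\mathcal E_+D,\qquad X=\Gamma(\Gamma^*\Gamma)^{-1}Y(\Gamma^*\Gamma)^{-1}\Gamma^* .
\]
Then $\no Y\le6/100$ and $\no X\le1/10$, so $B\pm X$ are positive definite. Since $\Gamma^*X\Gamma=Y$,
\[
\mathcal E_\pm\bigl(\Gamma^*(B\pm X)\Gamma\bigr)=I\otimes\rho^{-1}G^*(B\otimes P_S)G .
\]
Both bases are invariant under complex conjugation. Hence, for every vector $z$ of the basis labelled $\pm$,
\[
G^*\bigl((B\pm X)\otimes zz^*\bigr)G=\rho^{-1}G^*(B\otimes P_S)G,
\]
and so $(B\pm X)\otimes zz^*$ is neutral. The first party now splits $B$ into $\frac12(B\pm X)$, the second measures in the corresponding basis, and the first identifies the state.
\end{proof}

\end{document}
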